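\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\EG}{\operatorname{EG}}
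\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\renewcommand{\mod}{\operatorname{mod}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Exchange graphs of tame algebras]{The $\tau$-tilting exchange graph of a connected tame algebra has at most two components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{tame algebras; support $\tau$-tilting modules; exchange graphs; $g$-vectors; generic decompositions}

\begin{abstract}
Let $A$ be a connected tame algebra over an algebraically closed field. We prove that every basic support $\tau$-tilting $A$-module is obtained by iterated mutation from $A$ or from $0$. So the exchange graph has at most two connected components. It has two exactly when the non-rigid $g$-vectors are dense in some hyperplane. In particular, the graph is connected for every tame algebra with acyclic quiver and for every derived tame algebra, a class which contains the skew-gentle algebras. The theorem fails for $g$-tame algebras, and the graph of a wild algebra can have infinitely many components.
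\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} attaches a regular graph $\EG(A)$ to every finite dimensional algebra $A$. Its vertices are the basic support $\tau$-tilting modules, or equivalently the basic two-term silting complexes, and its edges record mutations. It has two distinguished vertices, the modules $A$ and $0$, which correspond to the complexes $A$ and $A[1]$. The graph is connected when it is finite \cite{AIR}. It is disconnected for a Jacobian algebra of the once-punctured torus \cite{Pl}, and Terland \cite{T} found a connected algebra with components containing neither distinguished vertex.

The components are known for several families of tame algebras. Yurikusa \cite{Y} treated Jacobian algebras of triangulated surfaces. Fu, Geng, Liu and Zhou \cite{FGLZ} proved connectedness for gentle algebras, and He, Zhou and Zhu \cite{HZZ} extended this to skew-gentle algebras. Asai \cite[Corollary~6.6]{As2} showed that over a connected special biserial algebra each component contains $A$ or $A[1]$; see also \cite{Ai} for Brauer graph algebras. Most recently, He and Le \cite[Theorem~A]{HL} proved the same for the connected surface rigid algebras of \cite{HZZ}. Among these, they showed that two components occur precisely for the non-local weakly symmetric ones whose Cartan matrix has rank one. All these proofs depend on a description of modules by strings or curves. For an arbitrary tame algebra there is no such description, but Plamondon and Yurikusa \cite{PY} proved that the $g$-vector fan is dense.

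The main result of this paper, Theorem~\ref{thm:main}, needs no hypothesis beyond tameness: \emph{if $A$ is connected and tame, then every component of $\EG(A)$ contains $A$ or $A[1]$}. When there are two components, their cones lie on the two sides of a hyperplane, and this happens if and only if the non-rigid vectors are dense in a hyperplane (Corollary~\ref{cor:criterion}). We deduce that $\EG(A)$ is connected as soon as the Cartan matrix has a zero entry, and that the rank criterion of \cite{HL} holds for all connected tame weakly symmetric algebras (Corollary~\ref{cor:cartan}). The theorem of \cite{HZZ} extends from skew-gentle algebras to all derived tame algebras (Corollary~\ref{cor:derived}).

As in \cite{As2}, we work with $\tau$-tilting reduction \cite{J} and with the non-rigid part of the Grothendieck group. In place of a combinatorial model we use the generic decomposition of $g$-vectors \cite{DF,Pl}, in the form it takes for tame algebras \cite{GLS,PY}. Two further ingredients drive the proof. The first is a descent for $E$-invariants, in the spirit of Bongartz's universal extensions, which lets us cross any rational segment in finitely many steps. The second is the skew-symmetry of the pairing between $g$-vectors and dimension vectors on modules fixed by $\tau$, which follows from a classical formula of Auslander and Reiten.

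Section~\ref{sec:generic} collects the background and proves the descent. Section~\ref{sec:band} studies the cone generated by the non-rigid indecomposable $g$-vectors of a tame algebra. Section~\ref{sec:eg} contains the main theorem and its consequences. Section~\ref{sec:examples} shows by examples that the theorem fails for $g$-tame algebras, that a wild algebra can have infinitely many components, and that the reachable-in-face property of \cite{FGLZ,HL} can fail for a tame algebra.

\subsection*{Convention}
The field $\kk$ is algebraically closed, of any characteristic, and $D=\Hom_\kk(-,\kk)$. Algebras are finite dimensional and basic, modules are finite dimensional right modules, and paths are composed from left to right. Representation-finite algebras count as tame. The indecomposable projective $A$-modules are $P_1,\dots,P_n$, with tops $S_1,\dots,S_n$. Morphisms between complexes are taken in the derived category. We write $\<-,-\>$ for the standard scalar product. Hyperplanes are linear, and hyperplanes and segments are taken in $\QQ^n$. A \emph{general} point of a variety is a point of a suitable dense open subset.

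\section{Silting complexes and generic decompositions}\label{sec:generic}

In this section $A$ is an arbitrary algebra.

\subsection{Two-term silting complexes}
A \emph{two-term complex} is a complex $X=(X^{-1}\to X^0)$ of projective modules. Its \emph{$g$-vector} $g(X)\in\ZZ^n$ is $[X^0]-[X^{-1}]$, written in the basis $[P_1],\dots,[P_n]$. The $g$-vector of a module is that of its minimal projective presentation. For two-term complexes $X,Y$ and a module $M$, we have
\begin{gather}
\<g(X),\dv M\>=\dim\Hom(X,M)-\dim\Hom(X,M[1]),\label{eq:euler}\\
\Hom(X,M)\cong\Hom(H^0X,M),\qquad \Hom(X,Y[1])\cong\Hom(X,(H^0Y)[1]).\label{eq:H0}
\end{gather}
If $X$ is the minimal projective presentation of $Z$, then by \cite[Proposition~2.4]{AIR}
\begin{equation}\label{eq:AR}
\Hom(X,M[1])\cong D\Hom(M,\tau Z).
\end{equation}

A two-term complex $U$ is \emph{presilting} if $\Hom(U,U[1])=0$. It is \emph{silting} if moreover the number $|U|$ of its non-isomorphic indecomposable summands is $n$. All presilting complexes in this paper are two-term. We use the following facts from \cite{AIR,DIJ}. A presilting complex is determined by its $g$-vector. A basic presilting complex $U$ is a summand of a basic silting complex, called a \emph{completion} of $U$, and it has exactly two completions if $|U|=n-1$. The $g$-vectors of the indecomposable summands of a basic silting complex form a basis of $\ZZ^n$. The \emph{cone of $U$} is generated by the $g$-vectors of its indecomposable summands, and these cones form a simplicial fan, the \emph{$g$-vector fan}.

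We regard $\EG(A)$ as the graph of basic silting complexes, two being adjacent when they share exactly $n-1$ indecomposable summands. Its full subgraph on the completions of $U$ is denoted by $\EG_U(A)$. The graph of a product of algebras is the Cartesian product of the graphs of the factors.

For a basic presilting complex $U$, let
\[\W_U=\{M\in\mod A\mid\Hom(U,M)=0=\Hom(U,M[1])\}.\]
This subcategory is closed under kernels, cokernels and extensions.

\begin{theorem}[{\cite{J}, \cite[Section~4]{As1}}]\label{thm:reduction}
There are an algebra $A_U$ with $n-|U|$ simple modules, an exact equivalence $F\colon\W_U\to\mod A_U$, and a surjection $\pi\colon\ZZ^n\to\ZZ^{n-|U|}$ whose kernel is generated by the $g$-vectors of the summands of $U$, with the following properties.
\begin{enumerate}
\item $\<\theta,\dv M\>=\<\pi\theta,\dv FM\>$ for $\theta\in\ZZ^n$ and $M\in\W_U$.
\item There is an isomorphism $\EG_U(A)\to\EG(A_U)$, $T\mapsto\overline T$, such that $\pi$ sends the $g$-vectors of the indecomposable summands of $T$ outside $U$ to those of $\overline T$.
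\item The completion $T$ with $\overline T=A_U$ satisfies $\Hom(T,M[1])=0$ for all $M\in\W_U$.
\end{enumerate}
\end{theorem}

\subsection{Generic decompositions}
For $\theta\in\ZZ^n$, write $\theta=[P^+]-[P^-]$ where $P^+$ and $P^-$ have no common summand, and set $\PHom(\theta)=\Hom(P^-,P^+)$. Its points are viewed as two-term complexes. The orbit of $X$ under $\operatorname{Aut}P^-\times\operatorname{Aut}P^+$ has codimension $\dim\Hom(X,X[1])$. We call $\theta$ \emph{rigid} if it is the $g$-vector of a presilting complex, or equivalently if $\PHom(\theta)$ has a dense orbit. A rational vector is \emph{rigid} if it lies in a cone of the $g$-vector fan. We call $\theta\in\ZZ^n$ \emph{indecomposable} if a general point of $\PHom(\theta)$ is indecomposable.

Let $e(\theta,\eta)$ be the minimum of $\dim\Hom(X,Y[1])$ over all two-term complexes with $g(X)=\theta$ and $g(Y)=\eta$. By semicontinuity it is attained at a general point of $\PHom(\theta)\times\PHom(\eta)$. Taking direct sums shows that $e$ is subadditive in each variable. Put
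\[E(\theta,\eta)=e(\theta,\eta)+e(\eta,\theta),\]
and call $\theta$ and $\eta$ \emph{compatible} if $E(\theta,\eta)=0$.

\begin{theorem}[{\cite[Theorem~4.4]{DF}, \cite[Theorem~2.7]{Pl}}]\label{thm:DF}
Every $\theta\in\ZZ^n$ can be written, uniquely up to order, as $\theta_1+\dots+\theta_r$ with each $\theta_i$ indecomposable and $E(\theta_i,\theta_j)=0$ for $i\neq j$. A general point of $\PHom(\theta)$ is isomorphic to a direct sum of general points of the spaces $\PHom(\theta_i)$.
\end{theorem}

We call the $\theta_i$ the \emph{summands} of $\theta$. If $\theta$ and $\eta$ are compatible, then the summands of $\theta+\eta$ are those of $\theta$ together with those of $\eta$. A vector is rigid if and only if all its summands are. We denote by $U(\theta)$ the basic presilting complex whose indecomposable summands have the rigid summands of $\theta$ as their $g$-vectors.

Compatible vectors are sign-coherent:
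\begin{equation}\label{eq:sign}
E(\theta,\eta)=0\quad\Longrightarrow\quad\<\theta,\dv S_j\>\<\eta,\dv S_j\>\geq0\ \text{ for all }j.
\end{equation}
Indeed, points $X\in\PHom(\theta)$ and $Y\in\PHom(\eta)$ have radical differentials. So a common summand $P_j$ of $X^{-1}$ and $Y^0$ gives a map $X\to Y[1]$ which is not null-homotopic.

The next lemma is the descent mentioned in the introduction.

\begin{lemma}\label{lem:descent}
Let $\theta,\eta\in\ZZ^n$ with $e(\theta,\theta)=0$. Then $E(\theta,\theta+\eta)\leq E(\theta,\eta)$, and the following hold.
\begin{enumerate}
\item If some rigid summand of $\theta$ is not compatible with $\eta$, then the inequality is strict.
\item Otherwise, $U(\theta)$ is a summand of $U(\theta+\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subadditivity gives $e(\theta+\eta,\theta)\leq e(\eta,\theta)$ and $e(\theta,\theta+\eta)\leq e(\theta,\eta)$.

(1) Let $u=g(U)$ be such a summand, with $U$ presilting. Choose a general triple $(X,X',Y)$ in $\PHom(\theta)^2\times\PHom(\eta)$. Then $X\cong U\oplus X_0$, the complex $U$ is also a summand of $X'$, and $\Hom(X,X'[1])=0=\Hom(X',X[1])$.

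Suppose that $e(\eta,u)>0$. Choose $0\neq\xi\colon Y\to U[1]$ and form a triangle $U\to C\to Y\xrightarrow{\xi}U[1]$. Then $C\oplus X_0$ is a two-term complex with $g$-vector $\theta+\eta$. In the exact sequence
\[\Hom(U,X')\to\Hom(Y,X'[1])\to\Hom(C,X'[1])\to\Hom(U,X'[1])=0,\]
the first map sends a split monomorphism $\iota$ to $\iota[1]\circ\xi\neq0$. Since $\Hom(X_0,X'[1])=0$, we get
\[e(\theta+\eta,\theta)\leq\dim\Hom(C,X'[1])<\dim\Hom(Y,X'[1])=e(\eta,\theta).\]
If instead $e(u,\eta)>0$, take a non-split triangle $Y\to C\to U\to Y[1]$, apply $\Hom(X',-)$, and use a split epimorphism $X'\to U$. This gives $e(\theta,\theta+\eta)<e(\theta,\eta)$ in the same way.

(2) A rigid summand $u$ of $\theta$ is compatible with $\theta-u$ and with $\eta$, hence with $\theta+\eta-u$. So it is a summand of $\theta+\eta$.
\end{proof}

\section{Band vectors of a tame algebra}\label{sec:band}

Throughout this section $A$ is tame.

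\subsection{Homogeneous bricks}
A module $Z$ is a \emph{brick} if $\End Z=\kk$, and is \emph{homogeneous} if $\tau Z\cong Z$. An indecomposable vector which is not rigid will be called a \emph{band vector}. Tameness enters through the following results.

\begin{theorem}\label{thm:tame}
Let $A$ be tame.
\begin{enumerate}
\item \textup{(\cite[Theorem~D]{CB})} In each dimension, all but finitely many indecomposable modules are homogeneous.
\item \textup{(\cite{GLS}, \cite[Theorem~3.8]{PY})} We have $e(\theta,\theta)=0$ for all $\theta\in\ZZ^n$. If $h$ is a band vector, then $H^0X$ is a homogeneous brick for general $X\in\PHom(h)$.
\item \textup{(\cite[Theorem~4.1]{PY})} The $g$-vector fan is dense in $\RR^n$.
\end{enumerate}
\end{theorem}

By (2), we have $U(m\theta)=U(\theta)$ for all $m\geq1$. So $U(\theta)$ makes sense for $\theta\in\QQ^n$.

\begin{definition}
Let $\K(A)\subseteq\QQ^n$ be the set of non-negative rational combinations of band vectors, and let $\N(A)=\{\theta\in\QQ^n\mid U(\theta)=0\}$.
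\end{definition}

Thus $\N(A)$ contains $0$ and all band vectors, and $\N(A)\subseteq\K(A)$.

\begin{proposition}\label{prop:chain}
For any $\theta,\eta\in\QQ^n$, there are points $\theta=\theta_0,\theta_1,\dots,\theta_m=\eta$ of the segment $[\theta,\eta]$ such that, for each $i$, one of $U(\theta_{i-1})$ and $U(\theta_i)$ is a summand of the other.
\end{proposition}

\begin{proof}
After rescaling, we may assume that $\theta,\eta\in\ZZ^n$, and it suffices to find such a chain among the vectors $r\theta+s\eta$ with $r,s\in\ZZ_{\geq0}$ not both zero. We use induction on $E(\theta,\eta)$. By Lemma~\ref{lem:descent}, either $U(\theta)$ is a summand of $U(\theta+\eta)$, or $E(\theta,\theta+\eta)<E(\theta,\eta)$. In both cases there is a chain from $\theta$ to $\theta+\eta$. By symmetry there is one from $\theta+\eta$ to $\eta$.
\end{proof}

Let $Z$ be homogeneous. By \eqref{eq:euler}--\eqref{eq:AR}, for any module $M$,
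\begin{equation}\label{eq:hom}
\<g(Z),\dv M\>=\dim\Hom(Z,M)-\dim\Hom(M,Z).
\end{equation}
In particular, if $Z'$ is also homogeneous, then
\begin{equation}\label{eq:skew}
\<g(Z),\dv Z'\>=-\<g(Z'),\dv Z\>.
\end{equation}
If $X$ is the minimal projective presentation of $Z$ and $U$ is presilting, then \eqref{eq:H0} and \eqref{eq:AR} give $\Hom(U,X[1])\cong\Hom(U,Z[1])$ and $\Hom(X,U[1])\cong D\Hom(U,Z)$. Hence
\begin{equation}\label{eq:perp}
Z\in\W_U\iff\Hom(U,X[1])=0=\Hom(X,U[1]).
\end{equation}

\begin{lemma}\label{lem:band}
A vector $h$ is a band vector if and only if it is the $g$-vector of infinitely many non-isomorphic homogeneous bricks.
\end{lemma}

\begin{proof}
Let $h$ be a band vector. A general $X\in\PHom(h)$ is indecomposable with $H^0X\neq0$, so it is the minimal projective presentation of the homogeneous brick $H^0X$. As there is no dense orbit, infinitely many bricks arise.

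Conversely, let $Z$ be a non-simple homogeneous brick with $g(Z)=h$, and let $X$ be its minimal projective presentation. The top of $X^0$ is the top of $Z$, and the top of $X^{-1}$ is isomorphic to the socle of $\tau Z\cong Z$. These have no common summand because $Z$ is a non-simple brick. So $X\in\PHom(h)$, and its orbit has codimension $\dim\Hom(Z,\tau Z)=1$. A proper closed subset of $\PHom(h)$ contains only finitely many orbits of codimension one. Thus, if there are infinitely many such $Z$, every dense open subset meets one of their orbits. Hence $h$ is indecomposable and there is no dense orbit.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $n\geq2$ and that $\K(A)$ is a hyperplane. Then there are band vectors $h_1,\dots,h_s$, not necessarily distinct, which span $\K(A)$ and have sum zero. For any homogeneous bricks $Z_i$ with $g(Z_i)=h_i$, the vector $\ell=\sum_i\dv Z_i$ has positive coordinates and $\K(A)=\ell^\perp$.
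\end{lemma}

\begin{proof}
Choose a basis of $\K(A)$ consisting of band vectors. Write the negative of its sum as a non-negative combination of band vectors, and clear denominators. This gives the $h_i$. By \eqref{eq:skew}, $\<h_i,\ell\>=-\<h_1+\dots+h_s,\dv Z_i\>=0$, so $\K(A)=\ell^\perp$. If $\ell_j=0$, then by \eqref{eq:hom} the $j$-th coordinate of every $h_i$ vanishes. This is impossible, since then $g(P_j)\in\ell^\perp$.
\end{proof}

\subsection{Band vectors and reduction}
We keep the notation of Theorem~\ref{thm:reduction}.

\begin{lemma}\label{lem:lift}
Let $U$ be a basic presilting complex. Then $A_U$ is tame. For each band vector $\bar h$ of $A_U$, there are a band vector $h$ of $A$ with $\pi h=\bar h$ and infinitely many homogeneous bricks $Z\in\W_U$ with $g(Z)=h$ such that $FZ$ is a homogeneous brick with $g(FZ)=\bar h$.
\end{lemma}

\begin{proof}
The functor $F^{-1}\colon\mod A_U\to\mod A$ is exact and fully faithful. If $A_U$ were wild, then so would be $A$. Hence $A_U$ is tame by Drozd's dichotomy \cite{Dr}.

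By Lemma~\ref{lem:band}, there are infinitely many homogeneous bricks over $A_U$ with $g$-vector $\bar h$. By its proof, the non-simple ones have presentations in $\PHom(\bar h)$, so their dimensions are bounded. Their preimages under $F$ are bricks of bounded dimension, and so have finitely many $g$-vectors. By Theorem~\ref{thm:tame}~(1), infinitely many of them are homogeneous with the same $g$-vector $h$, which is a band vector by Lemma~\ref{lem:band}. For $M\in\W_U$, formula \eqref{eq:hom} over $A$ and over $A_U$ gives
\[\<\pi h,\dv FM\>=\<h,\dv M\>=\<\bar h,\dv FM\>.\]
Thus $\pi h=\bar h$.
\end{proof}

The following proposition is where connectedness of the algebra is used.

\begin{proposition}\label{prop:block}
Let $A$ be connected, and let $U$ be an indecomposable presilting complex with $g$-vector $u$. Suppose that $A_U$ has a block $\Gamma$ with $m\geq2$ simple modules such that $\K(\Gamma)$ is a hyperplane of $\QQ^m$. Then there are homogeneous bricks $Z_1,\dots,Z_s\in\W_U$, whose $g$-vectors $h_i$ are band vectors, such that
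\begin{enumerate}
\item each $FZ_i$ is a $\Gamma$-module, and $\sum_i\dv FZ_i$ is a normal vector of $\K(\Gamma)$;
\item $h_1+\dots+h_s=au$ for an integer $a>0$.
\end{enumerate}
In particular, $u\in\K(A)$.
\end{proposition}

\begin{proof}
Take band vectors $\bar h_1,\dots,\bar h_s$ of $\Gamma$ as in Lemma~\ref{lem:normal}. Lift them to band vectors $h_i$ and bricks $Z_i$ by Lemma~\ref{lem:lift}. Then (1) holds. The sum of the $h_i$ lies in $\ker\pi$, so it equals $au$ for some $a\in\ZZ$. By \eqref{eq:perp} and \eqref{eq:sign}, $\<u,h_i\>\geq0$ for all $i$, whence $a\geq0$.

Assume that $a=0$. Let $J\subseteq\{1,\dots,n\}$ be the union of the supports of the $h_i$, and let $J^c$ be its complement. We show that no arrow joins $J$ and $J^c$.

Let $T$ be the completion of $U$ with $\overline T=A_U$. Let $V$ be the summand of $T$ obtained by deleting the $m$ summands which correspond to the projective $\Gamma$-modules. By Theorem~\ref{thm:reduction}~(1), (3) and \eqref{eq:euler}, each $Z_i$ lies in $\W_V$. So the $g$-vector $v$ of any summand of $V$ is compatible with every $h_i$. Since $\sum h_i=0$, each coordinate $j\in J$ is positive for some $h_i$ and negative for another. By \eqref{eq:sign}, $v$ is supported on $J^c$. Hence $n-m=|V|\leq n-|J|$.

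On the other hand, the $h_i$ span a subspace of $\QQ^J$ of dimension at least $m-1$. By \eqref{eq:skew} it is orthogonal to $\sum\dv Z_i$, and by \eqref{eq:hom} this vector is positive at every $j\in J$. So $m-1\leq|J|-1$.

Therefore $|J|=m$, and the $g$-vectors of the summands of $V$ span $\QQ^{J^c}$. They are orthogonal to $\dv Z_i$ by \eqref{eq:euler}. So every $Z_i$ is supported on $J$.

Let $j\in J$ and $k\in J^c$. As $Z_i$ is homogeneous, the Auslander--Reiten formulas give
\[\Ext^1(Z_i,S_k)=0=\Ext^1(S_k,Z_i).\]
Choose $i$ such that the $j$-th coordinate of $h_i$ is positive. By \eqref{eq:hom} there is an epimorphism $Z_i\to S_j$, and its kernel $L$ is supported on $J$. The exact sequence
\[0=\Hom(L,S_k)\to\Ext^1(S_j,S_k)\to\Ext^1(Z_i,S_k)=0\]
gives $\Ext^1(S_j,S_k)=0$. Dually, a negative $j$-th coordinate gives a monomorphism $S_j\to Z_{i'}$, and so $\Ext^1(S_k,S_j)=0$. Since $0<|J|=m<n$, this contradicts the connectedness of $A$. Hence $a>0$.
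\end{proof}

\section{Components of exchange graphs}\label{sec:eg}

\subsection{The main theorem}
We say that a silting complex lies on one side of a hyperplane if its cone is contained in one of the two closed half-spaces.

\begin{theorem}\label{thm:main}
Let $A$ be a connected tame algebra. Then either $\EG(A)$ is connected, or all of the following hold.
\begin{enumerate}
\item We have $n\geq2$ and $\K(A)=\ell^\perp$ for a vector $\ell$ with positive coordinates.
\item Every silting complex lies on one side of $\ell^\perp$.
\item The graph $\EG(A)$ has exactly two components, formed by the complexes on the two sides. One contains $A$ and the other contains $A[1]$.
\end{enumerate}
In particular, every basic support $\tau$-tilting $A$-module is obtained from $A$ or from $0$ by a finite sequence of mutations.
\end{theorem}

The proof is by induction on $n$. If $n=1$, the only vertices are $A$ and $A[1]$, and they are adjacent. So we work under the following assumption.
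\begin{itemize}
\item[($\ast$)] The algebra $A$ is connected and tame, $n\geq2$, and Theorem~\ref{thm:main} holds for all connected tame algebras with fewer than $n$ simple modules.
\end{itemize}

For a basic presilting complex $U$, let $\CC(U)$ be the set of components of $\EG(A)$ which contain a completion of $U$. It is non-empty, and $\CC(V)\subseteq\CC(U)$ if $U$ is a summand of $V$.

\begin{definition}
We call $U$ \emph{separating} if $U\neq0$ and $\CC(U)$ has at least two elements. A vector $\theta\in\QQ^n$ is \emph{singular} if $U(\theta)$ is zero or separating.
\end{definition}

A non-zero summand of a separating complex is separating.

\begin{lemma}\label{lem:walk}
Assume $(\ast)$.
\begin{enumerate}
\item If $[\theta,\eta]$ contains no singular vector, then $\CC(U(\theta))$ and $\CC(U(\eta))$ consist of the same single component.
\item Every singular vector lies in $\K(A)$.
\end{enumerate}
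\end{lemma}

\begin{proof}
(1) Take a chain as in Proposition~\ref{prop:chain}. Each $\CC(U(\theta_i))$ has one element, and of two consecutive sets one contains the other. So they all coincide.

(2) Let $\theta\in\ZZ^n$ be singular. Its non-rigid summands lie in $\K(A)$ by definition. Let $u=g(U)$ be a rigid summand. Then $U$ is separating, so $\EG_U(A)\cong\EG(A_U)$ is disconnected. Hence some block $\Gamma$ of the tame algebra $A_U$ has a disconnected exchange graph. By $(\ast)$, this block satisfies the hypothesis of Proposition~\ref{prop:block}, and so $u\in\K(A)$.
\end{proof}

The proof of the next lemma is postponed to Subsection~\ref{subsec:proof}.

\begin{lemma}\label{lem:main}
Assume $(\ast)$. If $\K(A)$ spans $\QQ^n$, then $\EG(A)$ is connected.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $(\ast)$ and that $\EG(A)$ is disconnected. By Lemma~\ref{lem:main}, $\K(A)\subseteq\ell^\perp$ for some $\ell\neq0$. The two open half-spaces are convex and do not meet $\K(A)$. So by Lemma~\ref{lem:walk}, there are components $C_+$ and $C_-$ with $\CC(U(\theta))=\{C_\pm\}$ whenever $\pm\<\theta,\ell\>0$.

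Every silting complex $T$ has an indecomposable summand whose $g$-vector $u$ satisfies $\<u,\ell\>\neq0$. For any such summand, $T$ belongs to $C_+$ or $C_-$ according to the sign of $\<u,\ell\>$. Thus there are no other components, and $C_+\neq C_-$. It also follows that $T$ cannot have summands of both signs.

If some $\theta\in\ell^\perp$ were not in $\K(A)$, the segments $[\theta,\theta+\ell]$ and $[\theta,\theta-\ell]$ would avoid $\K(A)$. Lemma~\ref{lem:walk} would then give $C_+=C_-$. So $\K(A)=\ell^\perp$, and by Lemma~\ref{lem:normal} we may take $\ell$ with positive coordinates. Then $A\in C_+$ and $A[1]\in C_-$.
\end{proof}

\subsection{Criteria for connectedness}
By Theorem~\ref{thm:main}, the exchange graph of an arbitrary tame algebra has $2^r$ components, where $r$ is the number of blocks with a disconnected graph. These blocks are characterized as follows.

\begin{corollary}\label{cor:criterion}
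For a connected tame algebra $A$, the following are equivalent.
\begin{enumerate}
\item $\EG(A)$ is disconnected.
\item $A$ and $A[1]$ lie in different components.
\item There is a hyperplane $H$ in which the non-rigid vectors are dense for the Euclidean topology.
\end{enumerate}
\end{corollary}

\begin{proof}
$(3)\Rightarrow(2)$. No maximal cone has an interior point in $H$, and no cone of dimension $n-1$ is contained in $H$. So every silting complex lies on one side of $H$, and adjacent ones lie on the same side. The cones of $A$ and $A[1]$ are opposite. The implication $(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(3)$. Let $H=\K(A)$, and suppose that a non-empty open subset $O$ of $H$ consists of rigid vectors. We may take $O$ stable under positive scaling. Choose an integral $\theta\in O$ with $|U(\theta)|$ maximal. By Theorem~\ref{thm:main}~(2), the summands of $\theta$ lie in $H$.

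Suppose that they do not span $H$, and pick an integral $\eta\in H$ outside their span. The sequence $E(\theta,m\theta+\eta)$ is non-increasing, so it is eventually constant. By Lemma~\ref{lem:descent}, $U(\theta)$ is a summand of $U(m\theta+\eta)$ for large $m$. For large $m$ the vector $m\theta+\eta$ also lies in $O$. Being rigid and outside the span, it has a further rigid summand, contrary to maximality.

So $|U(\theta)|=n-1$. The two completions of $U(\theta)$ are adjacent and lie on opposite sides of $H$. This contradicts Theorem~\ref{thm:main}~(3).
\end{proof}

Recall that $A$ is \emph{weakly symmetric} if each $P_i$ is the injective hull of $S_i$. For surface rigid algebras, part (2) below is contained in \cite[Theorem~A]{HL}.

\begin{corollary}\label{cor:cartan}
Let $A$ be a connected tame algebra with $n\geq2$.
\begin{enumerate}
\item If $\Hom(P_j,P_i)=0$ for some $i,j$, for instance if the quiver of $A$ is acyclic, then $\EG(A)$ is connected.
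\item If $A$ is weakly symmetric, then $\EG(A)$ is disconnected if and only if the Cartan matrix has rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The complex $P_i\oplus P_j[1]$ is presilting. Its completions do not lie on one side of $\ell^\perp$ for any $\ell$ with positive coordinates.

(2) By \eqref{eq:hom}, every band vector is orthogonal to every $\dv P_i$. So if $\K(A)$ is a hyperplane, the Cartan matrix has rank one.

Conversely, suppose that it has rank one. Being symmetric, it equals $c\,\ell\ell^{\mathsf t}$ with $c>0$. The Nakayama functor $\nu$ is an autoequivalence of $K^b(\proj A)$ preserving $g$-vectors, so $\nu U\cong U$ for presilting $U$. Let $U,V$ be indecomposable summands of a silting complex. Then $\Hom(U,V[-1])\cong D\Hom(V,U[1])=0$, and computing the Euler form gives
\[c\,\<g(U),\ell\>\<g(V),\ell\>=\dim\Hom(U,V).\]
Hence the numbers $\<g(U),\ell\>$ are non-zero and all of one sign. Since $n\geq2$, mutation preserves this sign, and the sign distinguishes $A$ from $A[1]$.
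\end{proof}

We now turn to derived tame algebras. They are tame, and they include the skew-gentle algebras \cite{BMM}. Bautista \cite{B} proved that over such an algebra, all but finitely many indecomposable complexes $X$ with given dimensions of cohomology are perfect and have an Auslander--Reiten triangle $X\to X'\to X\to X[1]$. If such an $X$ is a module, then $D\mathbf{R}\!\Hom(X,A)\cong X[1]$, so $\Ext^i(X,A)=0$ for $i\neq1$. As $X$ is perfect, it has projective dimension one.

\begin{corollary}\label{cor:derived}
Let $A$ be a tame algebra such that, in each dimension, all but finitely many bricks have projective dimension at most one. Then $\EG(A)$ is connected, and so is $\EG_U(A)$ for every basic presilting complex $U$. This applies to all derived tame algebras, and in particular to skew-gentle algebras.
\end{corollary}

\begin{proof}
Suppose that $\EG_U(A)$ is disconnected, where $U=0$ is allowed. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:normal} to a block of $A_U$ with disconnected graph, and lift by Lemma~\ref{lem:lift}, choosing bricks of projective dimension at most one. Their direct sum is a non-zero homogeneous module $Z\in\W_U$ of projective dimension at most one with $g(Z)\in\ker\pi$.

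Write $g(Z)=g(U')-g(U'')$, where $U',U''\in\add U$ have no common summand. By \eqref{eq:perp}, $g(Z)$ is compatible with $g(U'')$. So each summand of $g(U'')$ is one of $g(U')$, which forces $U''=0$.

The complex $U'$ is a general point of $\PHom(g(Z))$, so $\dv H^0U'\leq\dv Z$. Since $Z$ has projective dimension at most one, also $\dv Z=\dv H^0U'-\dv H^{-1}U'$. Thus $\dv H^0U'=\dv Z\neq0$. Now \eqref{eq:euler} and \eqref{eq:H0} give
\[0=\<g(U'),\dv Z\>=\<g(U'),\dv H^0U'\>=\dim\End(H^0U')>0,\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{subsec:proof}

Throughout this subsection we assume $(\ast)$ and that $\K(A)$ spans $\QQ^n$.

Choose homogeneous bricks $Z_1,\dots,Z_n$ whose $g$-vectors form a basis of $\QQ^n$, and define a matrix $B$ by $Bg(Z_i)=\dv Z_i$. Then $B\neq0$, and $B$ is skew-symmetric by \eqref{eq:skew}. For any homogeneous $Z$, we have
\[\<g(Z_i),\dv Z\>=-\<g(Z),Bg(Z_i)\>=\<g(Z_i),Bg(Z)\>\]
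for all $i$, and so
\begin{equation}\label{eq:B}
\dv Z=Bg(Z).
\end{equation}
Fix $p\in\ZZ^n$ with positive coordinates such that $Bp\neq0$.

\begin{lemma}\label{lem:vertical}
If $\eta\in\N(A)$ and $t\in\QQ\setminus\{0\}$, then $\eta+tp\notin\K(A)$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=\eta+tp\in\K(A)$. After rescaling, $\eta$ and $t$ are integral and $\kappa$ is a sum of band vectors. If $X$ is the minimal projective presentation of a homogeneous module, then \eqref{eq:AR} and \eqref{eq:B} give
\[\dim\Hom(P_i[1],X[1])=(Bg(X))_i=\dim\Hom(X,P_i[1]).\]
A general point of $\PHom(\eta)$ is such a presentation, by Theorems~\ref{thm:DF} and~\ref{thm:tame}~(2). There is also such a presentation with $g$-vector $\kappa$. Writing $\varepsilon_i=g(P_i)$, we get
\[e(-\varepsilon_i,\eta)=e(\eta,\varepsilon_i)=(B\eta)_i,\qquad e(-\varepsilon_i,\kappa)\leq(B\kappa)_i,\qquad e(\kappa,\varepsilon_i)\leq(B\kappa)_i.\]
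If $t>0$, then $e(-\varepsilon_i,-tp)=0$, so $e(-\varepsilon_i,\eta)\leq e(-\varepsilon_i,\kappa)$ by subadditivity. If $t<0$, then $e(-tp,\varepsilon_i)=0$, so $e(\eta,\varepsilon_i)\leq e(\kappa,\varepsilon_i)$. In both cases $tBp=B\kappa-B\eta$ has non-negative coordinates. But $\<p,Bp\>=0$ and $p$ has positive coordinates. Hence $Bp=0$, a contradiction.
\end{proof}

We say that a hyperplane $H$ \emph{divides} a basic presilting complex $V$ if
\begin{itemize}
\item every completion of $V$ lies on one side of $H$, and both sides occur;
\item two completions are in the same component of $\EG(A)$ exactly when they lie on the same side.
\end{itemize}
In this case $H$ contains the cone of $V$.

\begin{lemma}\label{lem:divide}
Let $V$ be separating.
\begin{enumerate}
\item A unique hyperplane $H(V)$ divides $V$. If $u$ is the $g$-vector of any indecomposable summand of $V$, then $Bu$ is non-zero with non-negative coordinates, and $H(V)=(Bu)^\perp$.
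\item If $V'$ is a non-zero summand of $V$, then $H(V')=H(V)$.
\item If $\theta\in H(V)$ and $V$ is a summand of $U(\theta)$, then $U(\theta)$ is separating.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be an indecomposable summand of $V$, with $g$-vector $u$. It is separating, so $A_U$ has a block $\Gamma$ with disconnected exchange graph. By $(\ast)$, Proposition~\ref{prop:block} applies to $\Gamma$. Let $Z$ be the direct sum of the bricks it provides. Then $aBu=\dv Z$ with $a>0$ by \eqref{eq:B}. So $Bu$ is non-zero with non-negative coordinates, and
\begin{equation}\label{eq:side}
a\<\theta,Bu\>=\<\pi\theta,\dv FZ\>\qquad\text{for all }\theta\in\ZZ^n.
\end{equation}
Since $\pi$ is surjective, $u$ determines $\dv FZ$ up to a scalar. As $FZ$ is a non-zero $\Gamma$-module, $\Gamma$ is the only block of $A_U$ with a disconnected graph.

By $(\ast)$, \eqref{eq:side} and Theorem~\ref{thm:reduction}~(2), every completion of $U$ lies on one side of $(Bu)^\perp$, and the two sides give the two components of $\EG_U(A)$. These lie in different components of $\EG(A)$, because $U$ is separating. So $(Bu)^\perp$ divides $U$. Since $V$ is separating, its completions occupy both sides, and $(Bu)^\perp$ divides $V$ too.

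For uniqueness, let $\lambda$ and $\lambda'$ be linear forms whose kernels divide $V$. They vanish on the cone of $V$, so they induce non-zero linear forms on $\RR^{n-|V|}$. The two hyperplanes partition the completions of $V$ in the same way. After replacing $\lambda'$ by $-\lambda'$ if necessary, we therefore have $\lambda\lambda'\geq0$ on the $g$-vector fan of $A_V$. This fan is dense by Lemma~\ref{lem:lift} and Theorem~\ref{thm:tame}~(3). So $\lambda\lambda'\geq0$ everywhere, and $\lambda,\lambda'$ are proportional.

(2) Apply (1) to an indecomposable summand of $V'$.

(3) We may take $\theta$ integral. Let $u$ be as in (1), and put $H=H(V)$. A non-rigid summand $h$ of $\theta$ is compatible with $u$. By \eqref{eq:perp} and \eqref{eq:euler}, the brick $Z'$ presented by a general point of $\PHom(h)$ satisfies $\<u,\dv Z'\>=0$. Thus $\<h,Bu\>=-\<u,Bh\>=0$, that is, $h\in H$.

So the sum of the rigid summands of $\theta$ lies in $H$. These summands belong to the cone of a completion of $V$, which lies on one side of $H$. Hence each of them lies in $H$. Therefore $H$ is the preimage of a hyperplane under the projection attached to $V''=U(\theta)$. The completions of $V''$ corresponding to $A_{V''}$ and $A_{V''}[1]$ project to opposite cones, so they lie on opposite sides of $H$. As $H$ divides $V$, they are in different components of $\EG(A)$.
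\end{proof}

\begin{lemma}\label{lem:none}
There is no separating complex.
\end{lemma}

\begin{proof}
Otherwise there is an indecomposable one, say $U$. Put $u=g(U)$ and $H=H(U)$. Then $u\in H$, and $u\in\K(A)$ by Lemma~\ref{lem:walk}~(2). Since $\K(A)$ spans $\QQ^n$, there is a band vector $h\notin H$. Since $\<p,Bu\>>0$, there is a rational $t\neq0$ such that $h'=h+tp$ lies in $H$.

We claim that the segment $[u,h']\subseteq H$ avoids $\N(A)$. Suppose that $\eta=(1-s)u+sh'$ lies in $\N(A)$, with $0\leq s\leq1$. Then $s\neq0$, and
\[\eta-stp=(1-s)u+sh\in\K(A).\]
This contradicts Lemma~\ref{lem:vertical}, and the claim follows.

Take a chain $u=\theta_0,\dots,\theta_m=h'$ as in Proposition~\ref{prop:chain}. By the claim, all $U(\theta_i)$ are non-zero. Suppose that $U(\theta_{i-1})$ is separating with hyperplane $H$, as is true for $i=1$. If $U(\theta_i)$ is a summand of it, then $U(\theta_i)$ is separating. In the other case, $U(\theta_i)$ is separating by Lemma~\ref{lem:divide}~(3), since $\theta_i\in H$. In both cases its hyperplane is $H$, by Lemma~\ref{lem:divide}~(2).

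By induction $U(h')$ is separating. So $h+tp\in\K(A)$ by Lemma~\ref{lem:walk}~(2). As $h\in\N(A)$, this contradicts Lemma~\ref{lem:vertical}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:none}, the singular vectors are exactly those in $\N(A)$. By Lemma~\ref{lem:vertical}, each line $\theta+\QQ p$ contains at most one of them. Moreover, $U(\theta+tp)$ equals $A$ for $t\gg0$ and $A[1]$ for $t\ll0$.

Let $T$ be a basic silting complex, so that $U(g(T))=T$. One of the two rays $g(T)\pm\QQ_{\geq0}\,p$ contains no singular vector. By Lemma~\ref{lem:walk}~(1), $T$ is in the component of $A$ or of $A[1]$.

Finally, let $\kappa$ be an interior point of $\K(A)$. The line $\kappa+\QQ p$ contains more than one point of $\K(A)$, so it avoids $\N(A)$ by Lemma~\ref{lem:vertical}. By Lemma~\ref{lem:walk}~(1), $A$ and $A[1]$ are in the same component.
\end{proof}

\section{Examples}\label{sec:examples}

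An algebra is \emph{$g$-tame} if its $g$-vector fan is dense. The first example shows that this property cannot replace tameness in Theorem~\ref{thm:main}. Triangular matrix algebras of this kind are used in \cite{AHIKM} to realize finite fans of rank two.

\begin{example}
Let $A$ have two vertices, an arrow $\alpha\colon1\to2$, loops $x,y$ at $1$ and loops $z,w$ at $2$. The relations are all paths containing two loops, equal or not. Then $\Hom(P_1,P_2)=0$, and $\Hom(P_2,P_1)$ has basis $\alpha,x\alpha,y\alpha,\alpha z,\alpha w$. So only vectors $(a,-b)$ with $a,b>0$ can be non-rigid. A point of $\PHom(a,-b)$ has the form
\[M_0\,\alpha+M_1\,x\alpha+M_2\,y\alpha+M_3\,\alpha z+M_4\,\alpha w\]
with $a\times b$ matrices $M_i$.

Let $a\geq b$, and consider the open set where $M_0$ is injective. Automorphisms of $P_1^a$ allow us to clear $M_1$ and $M_2$. Automorphisms of $P_2^b$ allow us to add to $M_3$ and $M_4$ arbitrary maps into the image of $M_0$. So the orbits correspond to the isomorphism classes of the Kronecker representations $\kk^b\rightrightarrows\operatorname{Coker}M_0$ induced by $M_3$ and $M_4$. There is a dense orbit if and only if $b\neq a-b$. The case $a\leq b$ is dual.

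Hence the non-rigid rational vectors are the positive multiples of $(2,-1)$ and $(1,-2)$, and $A$ is $g$-tame. These two rays separate the cones containing the rigid vector $(1,-1)$ from the cones of $A$ and $A[1]$. So $\EG(A)$ has a component containing neither $A$ nor $A[1]$.
\end{example}

For wild algebras the number of components need not be finite, even if the quiver is acyclic.

\begin{example}
Let $A$ be the algebra with radical square zero whose quiver has two arrows $1\to3$, one arrow $1\to2$ and one arrow $2\to3$. For $a,b,c\geq0$, the points of $\PHom(a,\pm b,-c)$ are the representations of dimension $(a,b,c)$ of the quivers
\[Q^+\colon\ 1\leftleftarrows3\to2,\qquad\qquad Q^-\colon\ 2\to1\leftleftarrows3.\]
For a fixed sign, $\Hom(X,Y[1])$ is the group $\Ext^1$ between the corresponding representations. So the Tits form
\[q^+=(a-c)^2+b^2-bc,\qquad\text{respectively}\qquad q^-=(a-c)^2+b^2-ab,\]
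is positive on non-zero rigid vectors. Put
\[\delta=(1,0,-1),\quad\xi^+=(1,1,-1),\quad\xi^-=(2,-1,-1),\quad u_k=(k+1,0,-k).\]
The $u_k$ correspond to the preprojective Kronecker representations. They are rigid and indecomposable, and $u_k$ is compatible with $u_{k+1}$. Since $q^\pm(s\xi^\pm+t\delta)=-st$, the cone generated by $\xi^\pm$ and $\delta$ contains no non-zero rigid vector.

Let $k\geq2$. General representations for $u_k$ and $\xi^\pm$ have no non-zero morphisms in either direction. For $\xi^+$, a map from $u_k$ must vanish at the vertex $3$ and hence everywhere, and there is no map to $u_k$ because the Kronecker part of $\xi^+$ is regular. For $\xi^-$, the Kronecker part is $u_1$. There is no map from $u_k$ to $u_1$, and a non-zero map from $u_1$ to $u_k$ is injective, so it does not kill the image of the vertex $2$.

Writing $r=E(u_k,\xi^\pm)$, we obtain $q^\pm(\xi^\pm+tu_k)=t(t-r)$. So $\xi^\pm+tu_k$ is non-rigid for $0\leq t\leq r$. By Lemma~\ref{lem:descent}, the non-rigid vector $\xi^\pm+ru_k$ is compatible with $u_k$. So $\xi^\pm+tu_k$ is non-rigid for $t\geq r$ as well.

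Let $R_k\subseteq\RR^3$ be the union of the two cones generated by $u_k,\delta,\xi^+$ and by $u_k,\delta,\xi^-$. We have shown that the only rigid rational vectors on its boundary are the multiples of $u_k$. All cones involved are rational, so this boundary avoids the relative interiors of the cones of dimensions two and three of the $g$-vector fan. Thus the cones of a component of $\EG(A)$ have their interiors all inside or all outside $R_k$.

The vector $u_j+u_{j+1}$ is interior to $R_k$ for $j\geq k$ and exterior for $j<k$. Therefore completions of $U(u_j+u_{j+1})$ for different $j\geq1$ lie in different components, and $\EG(A)$ has infinitely many components.
\end{example}

The graph $\EG(A)$ has the \emph{reachable-in-face property} if two completions of any $U$ which are connected in $\EG(A)$ are already connected in $\EG_U(A)$. This holds for gentle algebras \cite{FGLZ}, for surface rigid algebras \cite{HL}, and for derived tame algebras by Corollary~\ref{cor:derived}. It does not hold for all tame algebras.

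\begin{example}
Consider the quiver with arrows
\[x\colon1\to2,\quad a\colon1\to3,\quad b\colon2\to3,\quad c\colon3\to1,\quad d\colon3\to2.\]
Let $A$ be the monomial algebra whose only non-zero paths of length at least two are $xb$ and $cx$. It is a string algebra, hence tame. There is no non-zero path from $2$ to $1$, so $\EG(A)$ is connected by Corollary~\ref{cor:cartan}~(1).

The complex $U=(P_2\xrightarrow{x}P_1)$ is presilting, since $\Hom(P_2,P_1)=\kk x$. The category $\W_U$ consists of the representations in which $x$ is invertible. Its simple objects are $S_3$ and the two-dimensional string module $S$ given by $x$. The arrows $a,b$ give $\dim\Ext^1(S,S_3)=2$, and the arrows $c,d$ give $\dim\Ext^1(S_3,S)=2$. So the quiver of $A_U$ has two vertices, with two arrows in each direction.

If a map $f\colon P\to P'$ between the two indecomposable projective $A_U$-modules were presilting, then $\Hom(P,P')=\End(P')f+f\End(P)$, which allows at most one arrow. Hence both vectors $\pm(1,-1)$ are non-rigid over $A_U$. By Corollary~\ref{cor:criterion}, the graph $\EG_U(A)\cong\EG(A_U)$ is disconnected.
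\end{example}

\end{document}
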